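\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}
\title{Signatures, syzygies, and the face numbers of flag complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the signatures of the faces of a flag simple polytope, taken all
together, form a limit of rescaled Betti tables of graded modules. The same is
true for an arbitrary flag complex, once signatures are replaced by the
$\ell^2$-Betti numbers of its links. Consequently the face polynomial of every
flag complex has a nonnegative expansion, which for spheres is Gal's
$\gamma$-expansion.

Combined with Choi's recent vanishing theorem, this gives inequalities for flag
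complexes embedded in spheres. A flag complex of dimension $r-1$ and
codimension $e<r$ has average ridge degree at most $2/(1-\sqrt{e/r})$. This is
within a factor of two of optimal for all $r$ and $e$.
\end{abstract}
\maketitle

\section{Introduction}

The $g$-theorem describes the face numbers of all simplicial polytopes. Much
less is known about \textit{flag} complexes, those in which every set of
pairwise adjacent vertices is a face. For a finite simplicial complex $K$, let
$f_i(K)$ be the number of $i$-dimensional faces, and put
\[
F(K,x)=\sum_{\tau\in K}x^{|\tau|},\qquad \kappa(K)=F(K,-\tfrac12),
\]
where the sum includes the empty face.

Guided by Hopf's conjecture on the Euler characteristic of a nonpositively
curved manifold, Charney and Davis \cite{CD} predicted that
$(-1)^{d/2}\kappa(\Delta)\geq0$ for every flag $(d-1)$-sphere $\Delta$ with $d$
even. When $\Delta$ is dual to a simple polytope $P$, Leung and Reiner
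\cite{LR} recognized $\sigma(P)=2^d\kappa(\Delta)$ as the signature of a toric
variety, and they proved the prediction for rational polytopes with locally
convex normal fans. Gal \cite{Gal} then conjectured that all the coefficients
in
\begin{equation}\label{gamma}
F(\Delta,x)=\sum_j\gamma_j(\Delta)\,x^j(1+x)^j(1+2x)^{d-2j}
\end{equation}
are nonnegative. Both conjectures were recently proved by Choi \cite{Choi}.

The expansion \eqref{gamma} depends on the Dehn--Sommerville equations, so it
is unavailable for a general flag complex. Our purpose is to find what replaces
it. Put $y=1+2x$. Taylor's formula at $x=-\frac12$ reads
\begin{equation}\label{taylor}
F(K,x)=\sum_{\tau\in K}2^{-|\tau|}\,\kappa(\lk\tau)\,y^{|\tau|}.
\end{equation}
For a flag complex $L$, let $\beta_j(L)\geq0$ be the $j^{th}$ $\ell^2$-Betti
number of the associated right-angled Coxeter group (see Section
\ref{betti}). Then $\kappa(L)=\sum_j(-1)^j\beta_j(L)$, so that
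\begin{equation}\label{table}
F(K,x)=\sum_{j,a}(-1)^j\,b_{j,a}(K)\,y^a,
\qquad
b_{j,a}(K):=2^{-a}\sum_{\tau\in K,\ |\tau|=a}\beta_j(\lk\tau).
\end{equation}
If $K$ is dual to a simple $d$-polytope, the only entries of this table that
can be nonzero are
\[
b_{j,d-2j}=(-1)^j\,2^{-d}\sum_G\sigma(G),
\]
where $G$ runs over the $2j$-dimensional faces (Theorem \ref{choi}). Thus the
table records the signatures of all torus orbit closures.

For a sequence of integers $A=(a_0>a_1>\cdots>a_p\geq0)$, define the divided
difference
\[
P_A(y)=\sum_{j=0}^p\frac{y^{a_j}}{\prod_{i\neq j}(a_j-a_i)} .
\]
Our first result needs no hypothesis beyond flagness.

\begin{theorem}\label{expansion}
Let $K$ be a finite flag complex. There are real numbers $c_A\geq0$, almost all
zero, such that for all $j$ and $a$,
\begin{equation}\label{pure}
b_{j,a}(K)=\sum_{A:\ a_j=a}\ \frac{c_A}{\prod_{i\neq j}|a_j-a_i|}.
\end{equation}
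In particular
\[
F(K,x)=\sum_Ac_A\,P_A(1+2x),
\]
and $c_A=0$ unless, for each $j$, some face with $a_j$ vertices has a link with
$\beta_j\neq0$.
\end{theorem}

Topological hypotheses on $K$ restrict the sequences that can appear. By a
\textit{homology $(d-1)$-sphere} we mean a complex in which the link of each
face $\tau$, including the empty face, has the mod $2$ homology of a sphere of
dimension $d-1-|\tau|$. We write $\deg\gamma(\Delta)$ for the largest $j$ with
$\gamma_j(\Delta)\neq0$.

\begin{theorem}\label{support}
Let $K$ be a flag complex which is a subcomplex of a homology $(d-1)$-sphere
$\Delta$. Let $A=(a_0>\cdots>a_p)$ have $c_A>0$ in \eqref{pure}.
\begin{enumerate}
\item[(i)] We have $a_j\leq d-2j$ for every $j$.
\item[(ii)] If $\Delta$ is flag and $K$ is induced in it, then
$p\leq\deg\gamma(\Delta)$.
\item[(iii)] If $K=\Delta$, then $A=(d,d-2,\ldots,d-2p)$, and the expansion of
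Theorem \ref{expansion} is \eqref{gamma}.
\end{enumerate}
\end{theorem}

The proof uses Choi's vanishing theorem. Part (iii) gives back the inequalities
$\gamma_j\geq0$, which Choi deduces from the same vanishing theorem, and we
claim nothing new for that case.

The new inequalities concern complexes that branch. If $K$ has dimension
$r-1\geq0$, call its $(r-1)$-faces \textit{facets} and its $(r-2)$-faces
\textit{ridges}. The average number of facets containing a ridge is
\[
\delta(K)=\frac{r\,f_{r-1}(K)}{f_{r-2}(K)} .
\]
A closed manifold has $\delta=2$. For $0\leq e<r$, set
\[
\rho(r,e)=e\prod_{i=1}^{\lfloor(r-e)/2\rfloor}\frac{e+2i}{e+2i-1}.
\]

\begin{theorem}\label{bounds}
Let $K$ be a flag complex of dimension $r-1$ which is a subcomplex of a
homology sphere $\Delta$ of dimension $r-1+e$.
\begin{enumerate}
\item[(i)] If $e<r$, then
\[
\delta(K)\ \leq\ \frac{2r}{r-\rho(r,e)}\ \leq\ \frac{2}{1-\sqrt{e/r}} .
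\]
\item[(ii)] If every ridge of $K$ lies in at least $q\geq2$ facets, then
\[
e\geq\Bigl(1-\frac2q\Bigr)^2r .
\]
\item[(iii)] If $\Delta$ is flag and $K$ is induced in it, then
\[
\deg\gamma(\Delta)\geq\Bigl(1-\frac{2}{\delta(K)}\Bigr)r .
\]
\end{enumerate}
\end{theorem}

The case $e=r-1$ of (i) is the inequality $f_{r-1}\leq2f_{r-2}$. It is already
known, since it follows from the vanishing conjectured by Davis and Okun
\cite[Conjecture 0.5]{DO} and established in \cite[Corollary 4.8]{Choi}.
Applying that case to links gives only $\delta(K)\leq2(e+1)$. By contrast, the
bound in (i) depends only on the ratio $e/r$, and it tends to the manifold
value $2$ as this ratio tends to $0$. In particular, a flag complex that
branches at every ridge needs codimension at least $r/9$. Without flagness,
codimension one can suffice in every dimension (see Section \ref{examples}).

Graphs already show how the expansion detects an obstruction. The polygon with
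$n\geq4$ sides and the complete bipartite graph $K_{3,3}$ have face polynomials
\[
P_{(2)}+\frac{n-4}{2}P_{(2,0)}
\qquad\text{and}\qquad
P_{(2)}+P_{(2,1)}+\frac12P_{(2,1,0)}
\]
respectively. In the second case $b_{2,0}=\frac14$, so the sequence $(2,1,0)$
must occur. Theorem \ref{support}(i) forbids it when $d=3$, in agreement with
the nonplanarity of $K_{3,3}$.

We do not resolve the principal conjectures left open by Choi's work. These are
discussed in Section \ref{conjectures}.

\section{The signatures as Betti numbers}\label{betti}

This section proves Theorem \ref{expansion}. We first fix notation, following
\cite{Davis,DO}, and state the two results that we use.

Let $L$ be a flag complex. The right-angled Coxeter group $W_L$ has a generator
$s_v$ of order two for each vertex $v$, and the generators of adjacent vertices
commute. If $L'$ is an induced subcomplex of $L$, such as a link, then $W_{L'}$
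is the subgroup of $W_L$ generated by the corresponding $s_v$.

The group $W_L$ acts on the contractible cube complex $\Sigma_L$. Its $j$-cubes
are the cosets $wW_G$ with $G\in L$ and $|G|=j$. The commutator subgroup
$[W_L,W_L]$ is the kernel of the natural map to $(\mathbb Z/2)^{f_0(L)}$, and
it acts freely with finite quotient complex $X_L$. By definition $\beta_j(L)$
is $2^{-f_0(L)}$ times the $j^{th}$ $\ell^2$-Betti number of $X_L$. For
$L=\{\emptyset\}$, the complex $\Sigma_L$ is a point and $\beta_0=1$.

L\"uck's approximation theorem, applied to $X_L$, takes the following form.

\begin{theorem}[L\"uck \cite{Luck}]\label{luck}
Let $H_1\supseteq H_2\supseteq\cdots$ be normal subgroups of finite index in
$W_L$, contained in $[W_L,W_L]$ and with trivial intersection. Then
\[
\beta_j(L)=\lim_{i\to\infty}
\frac{\dim H_j(H_i\backslash\Sigma_L;\Q)}{[W_L:H_i]} .
\]
\end{theorem}

The second result was proved by Eisenbud and Schreyer for Cohen--Macaulay
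modules, and by Boij and S\"oderberg in general. For integers
$d_0<\cdots<d_p$, the \textit{pure table} $\pi(d_0,\ldots,d_p)$ has the entry
$1/\prod_{i\neq j}|d_j-d_i|$ in position $(j,d_j)$ for $0\leq j\leq p$, and
zeros elsewhere.

\begin{theorem}[\cite{ES,BS}]\label{bs}
Let $N$ be a finitely generated graded module over a standard graded
polynomial ring $S$ over $\Q$. The table with entries
$\dim\Tor^S_j(N,\Q)_t$ in positions $(j,t)$ is a nonnegative combination of
pure tables.
\end{theorem}

Now fix a flag complex $K$ on an ordered vertex set $V$ of size $n$, and put
$W=W_K$. This group is finitely generated and linear, hence residually finite.
Choose a chain of subgroups of $W$ as in Theorem \ref{luck}. We let $H$ denote
a member of the chain, and all limits below are taken along the chain.

Put $Q=W/H$ and $M=\Q[Q]$. For $\tau\subseteq V$ define
\[
M_\tau=Mp_\tau,\quad\text{where }\ p_\tau=\prod_{v\in\tau}\frac{1-s_v}{2},
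\]
if $\tau\in K$, and $M_\tau=0$ otherwise. When $\tau$ is a face, the factors of
$p_\tau$ are commuting idempotents. Therefore $M_{\tau'}\subseteq M_\tau$
whenever $\tau\subseteq\tau'$.

Given $\tau\in K$ and an induced subcomplex $L$ of $\lk\tau$, form the chain
complex
\[
C_j(\tau,L)=\bigoplus_{G\in L,\ |G|=j}M_{\tau\cup G}.
\]
Its differential is the alternating sum of the inclusions obtained by deleting
one vertex of $G$.

\begin{lemma}\label{limit}
We have $\ \lim\ |Q|^{-1}\dim H_j(C(\tau,L))=2^{-|\tau|}\beta_j(L)$.
\end{lemma}

\begin{proof}
The stabilizer $W_G$ of a cube acts on its orientation by the sign character.
Hence
\[
C_j(\Sigma_L;\Q)=\bigoplus_{G\in L,\ |G|=j}\Q[W_L]\,p_G .
\]
The boundary of the cube $W_G$ is the alternating sum, over $v\in G$, of
$1-s_v$ times the cube $W_{G-v}$. Since $(1-s_v)p_{G-v}=2p_G$, the differential
is twice the alternating sum of inclusions.

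The element $p_\tau$ commutes with $W_L$, so $M_\tau$ is a right $W_L$-module.
Up to the factor $2$ in the differential, we have
\[
C(\tau,L)=M_\tau\otimes_{\Q[W_L]}C(\Sigma_L;\Q).
\]

Let $Q_L=W_L/(H\cap W_L)$. Because $H\subseteq[W,W]$, every element of
$H\cap(W_\tau\times W_L)$ lies in $[W_L,W_L]$. The image of $W_\tau\times W_L$
in $Q$ is therefore $W_\tau\times Q_L$. It follows that $M_\tau$ is a free
$\Q[Q_L]$-module of rank $|Q|/(2^{|\tau|}|Q_L|)$, and so
\[
\frac{\dim H_j(C(\tau,L))}{|Q|}
=2^{-|\tau|}\,
\frac{\dim H_j\bigl((H\cap W_L)\backslash\Sigma_L;\Q\bigr)}{|Q_L|}.
\]
The subgroups $H\cap W_L$ satisfy the hypotheses of Theorem \ref{luck}, which
finishes the proof.
\end{proof}

The main point is that the complexes belonging to all the links are the
homogeneous pieces of a single Koszul complex. Let $S=\Q[z_v:v\in V]$. For
$\alpha\in\mathbb N^V$, let $Z(\alpha)=\{v:\alpha_v=0\}$, and define
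\[
N=\bigoplus_{\alpha\in\mathbb N^V}M_{Z(\alpha)}\,z^\alpha
\ \subseteq\ M\otimes_\Q S .
\]
Raising an exponent can only shrink $Z(\alpha)$. Thus $N$ is a graded
$S$-submodule of a free module of finite rank, and is finitely generated.

If one replaces every nonzero $M_\tau$ by $\Q$, then $N$ becomes the
Stanley--Reisner ideal of the Alexander dual of $K$. The next lemma is the
corresponding version, with coefficients, of the dual Hochster formula of Eagon
and Reiner \cite{ER}. See \cite{Yanagawa} for squarefree modules in general.

\begin{lemma}\label{koszul}
For all integers $j$ and $a$,
\[
\Tor_j^S(N,\Q)_{n-a}\cong
\bigoplus_{\tau\in K,\ |\tau|=a}H_j(C(\tau,\lk\tau)).
\]
\end{lemma}

\begin{proof}
In multidegree $\alpha$, the $j^{th}$ term of the Koszul complex of $N$ is
\[
\bigoplus_{G\subseteq V\setminus Z(\alpha),\ |G|=j}M_{Z(\alpha-1_G)},
\]
and the differential is the alternating sum of inclusions.

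Suppose that $\alpha_v\geq2$ for some $v$. The summands indexed by $G$ and by
$G\cup\{v\}$ then coincide. The complex is the mapping cone of an isomorphism,
so it is acyclic.

Otherwise $\alpha$ is the indicator vector of $V\setminus\tau$ for some $\tau$,
and $Z(\alpha-1_G)=\tau\cup G$. The complex vanishes if $\tau\notin K$, and it
is $C(\tau,\lk\tau)$ if $\tau\in K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
Lemmas \ref{limit} and \ref{koszul} give
\[
b_{j,a}(K)=\lim\ |Q|^{-1}\dim\Tor_j^S(N,\Q)_{n-a}.
\]
By Theorem \ref{bs}, each table on the right is a nonnegative combination of
pure tables. There is no cancellation in such a combination. By Lemma
\ref{koszul}, only pure tables with $0\leq d_0<\cdots<d_p\leq n$ can therefore
occur. These are finite in number, so they span a closed cone, and the limit
lies in that cone. Setting $a_j=n-d_j$ yields \eqref{pure}.

The product $\prod_{i\neq j}(a_j-a_i)$ has sign $(-1)^j$. Substituting
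\eqref{pure} into \eqref{table} thus gives the expansion of $F(K,x)$. Finally,
if $c_A>0$, then \eqref{pure} shows that $b_{j,a_j}(K)>0$ for each $j$.
\end{proof}

\section{Bounds derived from the expansion}

We now prove Theorems \ref{support} and \ref{bounds}. The topological input is
the following.

\begin{theorem}[Choi \cite{Choi}]\label{choi}
If $\Delta$ is a flag homology $(d-1)$-sphere, then $\beta_j(\Delta)=0$ for
$2j\neq d$.
\end{theorem}

This is \cite[Theorem 1.1]{Choi} applied to $X_\Delta$, whose hypotheses are
verified in \cite[Section 2 and Lemma 4.6]{Choi}. To pass from spheres to their
subcomplexes we delete vertices one at a time, as in \cite{DO}.

\begin{lemma}\label{deletion}
Let $K$ be an induced subcomplex of a flag complex $\Delta$. If
$\beta_j(\lk_K\tau)\neq0$, then $\beta_j(\lk_\Delta\tau')\neq0$ for some face
$\tau'$ of $\Delta$ containing $\tau$.
\end{lemma}

\begin{proof}
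Let $L$ be any flag complex and $v$ one of its vertices. Carry out the
construction of Section \ref{betti} for $L$. Then $C(\emptyset,L-v)$ is a
subcomplex of $C(\emptyset,L)$. The quotient is $C(\{v\},\lk_Lv)$, shifted up
by one degree. We obtain an exact sequence
\[
H_j(C(\{v\},\lk_Lv))\longrightarrow H_j(C(\emptyset,L-v))
\longrightarrow H_j(C(\emptyset,L)).
\]
By Lemma \ref{limit},
\begin{equation}\label{mv}
\beta_j(L-v)\leq\beta_j(L)+\tfrac12\beta_j(\lk_Lv).
\end{equation}

By induction it suffices to treat $K=\Delta-v$. Put $L=\lk_\Delta\tau$. If $v$
is not a vertex of $L$, then $\lk_K\tau=L$ and we take $\tau'=\tau$. Otherwise
$\lk_K\tau=L-v$, and \eqref{mv} shows that $\tau$ or $\tau\cup\{v\}$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{support}]
We begin with (iii). The link of a face $\tau$ of $\Delta$ is a flag homology
sphere of dimension $d-1-|\tau|$. By Theorem \ref{choi}, $b_{j,a}(\Delta)=0$
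unless $a=d-2j$. Hence only the sequences $A_p=(d,d-2,\ldots,d-2p)$ occur. For
these,
\[
P_{A_p}(y)=\frac{y^{d-2p}(y^2-1)^p}{2^p\,p!}
=\frac{2^p}{p!}\,x^p(1+x)^p(1+2x)^{d-2p}.
\]
This proves (iii), with $\gamma_p(\Delta)=2^pc_{A_p}/p!$. From \eqref{pure} we
also see that $b_{j,a}(\Delta)=0$ for $j>\deg\gamma(\Delta)$.

Next suppose that $\Delta$ is flag and $K$ is induced in it. If
$b_{j,a}(K)\neq0$, then Lemma \ref{deletion} gives $b_{j,a'}(\Delta)\neq0$ for
some $a'\geq a$. Hence $a\leq d-2j$ and $j\leq\deg\gamma(\Delta)$. This proves
(ii), and it proves (i) in this case. The general case of (i) reduces to this
one by Proposition \ref{subdivide} in the Appendix.
\end{proof}

\begin{corollary}\label{degree}
For a flag homology sphere $\Delta$, the number $\deg\gamma(\Delta)$ is the
largest $j$ such that $\beta_j(K)\neq0$ for some induced subcomplex $K$. In
particular, $\deg\gamma(\Lambda)\leq\deg\gamma(\Delta)$ for every induced
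homology sphere $\Lambda\subseteq\Delta$, of any codimension.
\end{corollary}

\begin{proof}
Let $\ell=\deg\gamma(\Delta)$. We have just seen that $\beta_j(K)=b_{j,0}(K)$
vanishes for $j>\ell$. On the other hand $c_{A_\ell}>0$, so some link in
$\Delta$ has $\beta_\ell\neq0$. Links in a flag complex are induced.
\end{proof}

To prove Theorem \ref{bounds}, we compare the two leading coefficients in the
expansion.

\begin{lemma}\label{leading}
Let $K$ be a flag complex of dimension $r-1$, and let $R\geq0$. Suppose that
\[
\prod_{j=2}^p\frac{r-a_j}{r-a_j-1}\leq R
\]
for every $A=(a_0>\cdots>a_p)$ with $c_A>0$, $p\geq1$, $a_0=r$ and $a_1=r-1$.
Then
\[
\Bigl(1-\frac2{\delta(K)}\Bigr)r\leq R .
\]
\end{lemma}

\begin{proof}
For a polynomial $P$ in $y$, put $\lambda(P)=R\,[y^r]P+[y^{r-1}]P$, where
brackets denote coefficients. We claim that $\lambda(P_A)\geq0$ whenever
$c_A>0$.

Such a sequence has $a_0\leq r$, so $[y^r]P_A\geq0$. The coefficient
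$[y^{r-1}]P_A$ is negative only when $a_0=r$ and $a_1=r-1$. In that case
\[
[y^r]P_A=\prod_{j=2}^p\frac1{r-a_j},\qquad
[y^{r-1}]P_A=-\prod_{j=2}^p\frac1{r-a_j-1},
\]
and the claim is the hypothesis of the lemma.

It follows that $\lambda(F)\geq0$. Substituting $x=(y-1)/2$ in $F(K,x)$ gives
\[
[y^r]F=2^{-r}f_{r-1},\qquad [y^{r-1}]F=2^{-r}(2f_{r-2}-rf_{r-1}).
\]
Therefore $rf_{r-1}-2f_{r-2}\leq Rf_{r-1}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}(i)]
Here $d=r+e$. If $e=0$, then Theorem \ref{support}(i) excludes $a_1=r-1$, and
Lemma \ref{leading} applies with $R=0=\rho(r,0)$.

Let $e\geq1$, and put $k=\lfloor(r-e)/2\rfloor$. Consider a sequence $A$ as in
Lemma \ref{leading}. It is strictly decreasing, and it satisfies
$0\leq a_j\leq d-2j$. Consequently
\[
p\leq e+k,\qquad r-a_j\geq t_j:=\max(j,\,2j-e).
\]
For $t\geq2$ the function $t/(t-1)$ is decreasing and greater than $1$. Hence
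\[
\prod_{j=2}^p\frac{r-a_j}{r-a_j-1}
\leq\prod_{j=2}^{e+k}\frac{t_j}{t_j-1}
=\prod_{j=2}^{e}\frac{j}{j-1}\ \prod_{i=1}^k\frac{e+2i}{e+2i-1}
=\rho(r,e).
\]
Lemma \ref{leading} now gives $(1-2/\delta(K))\,r\leq\rho(r,e)$.

It remains to estimate $\rho$. Since $(t/(t-1))^2\leq t/(t-2)$ for $t>2$, the
product telescopes:
\[
\rho(r,e)^2\leq e^2\prod_{i=1}^k\frac{e+2i}{e+2i-2}=e(e+2k)\leq er .
\]
Thus $\rho(r,e)\leq\sqrt{er}<r$, and both inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}(ii)]
There is nothing to prove if $e\geq r$. Otherwise (i) gives
$q\leq\delta(K)\leq2/(1-\sqrt{e/r})$, that is, $\sqrt{e/r}\geq1-2/q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}(iii)]
Since $r-a_j\geq j$, the product in Lemma \ref{leading} is at most
$\prod_{j=2}^pj/(j-1)=p$. By Theorem \ref{support}(ii), we may take
$R=\deg\gamma(\Delta)$.
\end{proof}

Leung and Reiner obtained strict positivity of $(-1)^{d/2}\sigma(P)$ from
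convexity properties of the normal fan. Part (iii) gives a sufficient condition
of a different kind, which involves only a subcomplex.

\begin{corollary}
Let $P$ be a simple $2m$-polytope whose dual sphere $\Delta$ is flag. Suppose
that $\Delta$ has an induced subcomplex $K$, of some dimension $r-1$, with
\[
(r-m+1)\,f_{r-1}(K)>2f_{r-2}(K).
\]
Then $(-1)^m\sigma(P)>0$.
\end{corollary}

\begin{proof}
The hypothesis says that $(1-2/\delta(K))\,r>m-1$. Hence
$\deg\gamma(\Delta)=m$. Setting $x=-\frac12$ in \eqref{gamma} gives
$(-1)^m\sigma(P)=\gamma_m(\Delta)$, which is therefore positive.
\end{proof}

\section{Examples}\label{examples}

We first examine how close Theorem \ref{bounds}(i) is to being sharp. Let
$C_{2N}$ be the polygon with $2N$ vertices, called alternately even and odd.

\begin{proposition}
For $0\leq e<r$, there are flag complexes of dimension $r-1$ in triangulated
spheres of dimension $r-1+e$ with $\delta$ arbitrarily close to $2/(1-e/r)$.
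\end{proposition}

\begin{proof}
Let $\Delta$ be the join of $e$ copies of $C_{2N}$ and $r-e$ copies of $S^0$.
Delete the odd vertices of each polygon. The remaining complex is the join of
$e$ sets of $N$ points and $r-e$ sets of two points. It has
\[
\frac{f_{r-2}}{f_{r-1}}=\frac eN+\frac{r-e}2 .
\]
Now let $N$ tend to infinity.
\end{proof}

The bound $2/(1-\sqrt{e/r})$ thus exceeds the optimal one by a factor of at
most $1+\sqrt{e/r}$. The finer bound involving $\rho$ is optimal when $e=0$ or
$e=r-1$. The same construction with $r$ polygons shows that $\delta$ is
unbounded once $e\geq r$.

These joins might suggest that $\rho(r,e)$ could be replaced by $e$. That is
false. In the $3$-sphere $C_{2N}*C_{2N}$, delete every edge joining two even
vertices, along with the faces containing it. What remains is a flag
$2$-complex with
\[
f_2=4N^2,\qquad f_1=3N^2+4N .
\]
Here $\delta$ tends to $4$, so the value $\rho(3,1)=\frac32$ is optimal.

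Call a complex \textit{thick} if each ridge lies in at least three facets. The
$2$-skeleton of the $24$-cell is a thick flag complex in $S^3$. The join of $t$
copies of it is thick and flag, with $r=3t$ and $e=t$. For $r$ divisible by
$3$, the least codimension of a thick flag complex of dimension $r-1$ therefore
lies between $r/9$ and $r/3$.

In codimension one the finer bound gives more. Since
$\rho(6,1)=\frac{15}{8}<2$, no thick flag $5$-complex lies in a homology
$6$-sphere. Passing to links, the same holds in codimension one in all higher
dimensions. Now the nerve of an ideal right-angled polytope in hyperbolic
$n$-space is a thick flag $(n-2)$-complex in $S^{n-1}$, because each $2$-face
has at least three sides. So our statement is a purely combinatorial extension
of Kolpakov's theorem \cite{Kolpakov} that such polytopes do not exist for
$n\geq7$.

Finally, flagness is essential. In the $(r-1)$-skeleton of the boundary of an
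$(r+e)$-simplex, every ridge lies in $e+2$ facets. Taking $e=1$ gives thick
complexes of codimension one in every dimension. Taking $r=2e$ shows that, for
general complexes, $\delta$ has no bound in terms of $e/r$.

\section{Relation to conjectures of Gr\"unbaum, of Gal, and of Hopf}
\label{conjectures}

The Gr\"unbaum--Kalai--Sarkaria conjecture, proved for piecewise linear
embeddings by Adiprasito \cite{Adiprasito}, says that an $(r-1)$-complex in
$S^{2r-2}$ has $f_{r-1}\leq(r+1)f_{r-2}$. For flag complexes the constant drops
to $2$, by the results of \cite{DO,Choi} recalled in the Introduction. Theorem
\ref{bounds}(i) treats all smaller codimensions.

Gal's conjecture gives lower bounds for flag spheres, whereas these results
give upper bounds for their subcomplexes. Theorem \ref{expansion} derives both
from the nonnegativity of the same coefficients $c_A$. It also interprets the
$\gamma$-vector. For a flag sphere the limiting Betti table is pure, with
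degrees increasing in steps of two, and the numbers $p!\,2^{-p}\gamma_p$ are
its Boij--S\"oderberg coefficients.

Three stronger conjectures are not settled by this method. Nevo and Petersen
\cite{NP} conjecture that the $\gamma$-vector of a flag sphere is itself the
face vector of a simplicial complex. This is a nonlinear condition, and our
passage to a limit of rescaled tables retains only linear information.
Athanasiadis \cite{Athanasiadis} conjectures that the local $\gamma$-vectors of
flag vertex-induced subdivisions of a simplex are nonnegative. This concerns
links of particular faces, while the table \eqref{table} adds together all
faces of each size. Lastly, the form of Hopf's conjecture for general piecewise
Euclidean manifolds, \cite[Conjecture A]{CD} or \cite[Conjecture 5.1]{LR},
allows links with edges shorter than $\pi/2$. For such links we know of no
substitute for the group $W_K$.

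\section{Appendix: making a flag subcomplex induced}

We record the standard relative barycentric subdivision that was used in the
proof of Theorem \ref{support}.

\begin{proposition}\label{subdivide}
Let $K$ be a flag complex which is a subcomplex of a homology sphere $\Delta$.
Then $K$ is an induced subcomplex of a flag homology sphere $\Delta'$ of the
same dimension as $\Delta$.
\end{proposition}

\begin{proof}
Take the faces $G\in\Delta\setminus K$ in order of increasing dimension.
Replace each one by the cone, with a new apex $w_G$, over its already
subdivided boundary. The result is a subdivision $\Delta'$ of $\Delta$. It is a
homology sphere, because this property depends only on the underlying space.
Its faces are the sets
\[
\tau\cup\{w_{G_1},\ldots,w_{G_t}\},\qquad
\tau\in K,\quad \tau\subset G_1\subset\cdots\subset G_t,\quad G_i\notin K,
\]
with $t\geq0$. In particular, $K$ is induced in $\Delta'$.

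Consider a set of pairwise adjacent vertices of $\Delta'$. Those lying in $K$
form a face $\tau$, since $K$ is flag. The others are indexed by a chain of
faces of $\Delta$, each of which contains every vertex of $\tau$. The set is
therefore a face, and $\Delta'$ is flag.
\end{proof}

\end{document}
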